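\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\title[A short proof of Bland's embedding theorem]{A short proof of the embedding theorem for subshifts over amenable groups with the comparison property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-result}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\renewcommand{\P}{\mathcal P}
\DeclareMathOperator{\intr}{int}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Bland. Over a countably infinite amenable group with the comparison property, a strongly aperiodic subshift embeds into every faithful, strongly irreducible shift of finite type which has larger entropy and contains one of its factors. The proof uses no tiling or quasi-tiling theorem and constructs no auxiliary subsystem of the target. It rests on a greedy covering by translates of a single F\o lner set, on Shearer's inequality, and on markers which cannot occur in any block with a few well-placed holes.
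\end{abstract}

\maketitle

\section{Introduction}

When is a subshift $X$ conjugate to a subsystem of a subshift $Y$ of larger entropy? Over $\mathbb Z$, with $Y$ a mixing shift of finite type (SFT), Krieger \cite{krieger} showed that periodic points are the only obstruction. Lightwood \cite{lightwood} obtained a version over $\mathbb Z^d$ in which $X$ is strongly aperiodic and some homomorphism $X\to Y$ is assumed to exist. Bland \cite{bland} carried this approach to amenable groups, with the following result.

\begin{main-result}[Bland]
Suppose that the countably infinite amenable group $G$ has the comparison property. Let $X$ and $Y$ be subshifts over $G$, where $X$ is nonempty and strongly aperiodic, and $Y$ is a strongly irreducible SFT with no global period. If $h(X)<h(Y)$ and there is a homomorphism $\phi:X\to Y$, then there is an embedding $\psi:X\to Y$.
\end{main-result}

That $G$ is infinite is implicit in \cite{bland}, and is necessary (\S\ref{sect:discussion}). To our knowledge, the proof in \cite{bland} is the only one available in this generality. Bland and McGoff \cite{bland-mcgoff} give conditions under which $\phi$ exists and then quote the theorem. Meyerovitch \cite{meyerovitch} allows periodic points, but works over abelian groups and with a stronger hypothesis on the target. Glasner and Liu \cite{glasner-liu} have recently shown that the comparison property always holds; our proof does not rely on this.

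The purpose of this paper is to give a simpler proof. We keep the plan of Lightwood and Bland: the point $\psi(x)$ is obtained by pasting into $\phi(x)$ some blocks, which encode $x$, and some markers, which tell the decoder where the blocks are. To carry out this plan, \cite{bland} strengthens the quasi-tiling theorem of Downarowicz and Huczek \cite{downarowicz-huczek} and converts the quasi-tilings to exact tilings following Downarowicz and Zhang \cite{downarowicz-zhang}. It also builds a strongly irreducible subsystem $Y_0\subset Y$ of intermediate entropy from the quasi-tilings of Frisch and Tamuz \cite{frisch-tamuz}, and inserts an SFT between $Y_0$ and $Y$ by a theorem of Bland, McGoff and Pavlov \cite{bland-mcgoff-pavlov}. Three observations make all of these steps unnecessary.

The first concerns false markers, which the subsystems serve to exclude. We instead leave a sparse set of holes in each block, through which $\phi(x)$ remains visible. A marker contains many copies of a pattern forbidden in $\phi(X)$, and wherever it is laid on a block, one copy falls on unaltered symbols. The blocks may therefore carry \emph{arbitrary} patterns of $Y$.

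The second concerns the tiles. We use translates of one F\o lner set $F$ and let them overlap heavily, accepting a translate as soon as an $\varepsilon$-fraction of it is new. A single greedy pass then covers nearly all of $G$. Overlaps are resolved by priority labels of about $2\log_2|F|$ bits, which are stored in the markers.

The third concerns the entropy count. Our tiles need not be approximately invariant, and an individual tile may have too little room for its own contents. However, Shearer's inequality shows that there is enough room on average. One application of the comparison property then delivers every symbol to a place where it can be stored.

Several ingredients are borrowed. Fixing the position of a marker by pairs of unequal symbols is taken from \cite[\S3.2]{bland}. Repeating a forbidden pattern inside a marker, so that some copy must land where it is not permitted, is a device of Huczek and Kopacz \cite[Theorem~4.1]{huczek-kopacz}. In their work the copy lands in a tile filled from a proper subsystem, and in ours it lands in a hole. Related markers appear in \cite{barbieri, dwwz}. The greedy selection is the basic step of Ornstein and Weiss \cite{ornstein-weiss} with a different threshold, run along a clopen partition as in \cite{downarowicz-huczek}. That overlapping translates of one F\o lner set have small boundary on average is folklore. Moving surplus data along orbits is familiar from generator theorems such as \cite{seward}.

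In \S2 we fix notation and prove the lemmas on pasting, counting, covering and comparison. The only outside results used are Shearer's inequality and textbook facts about subshifts and invariant measures. In \S3 we construct the holes and the markers, and prove Theorem~\ref{thm:main}. In \S4 we comment on the hypotheses.

\section{Preliminaries}

\subsection{Amenable groups}

Let $G$ be a countably infinite amenable group with identity $e$; see \cite{kerr-li} for background. Fix a \emph{F\o lner sequence} $(F_n)$, that is, nonempty finite sets with $|KF_n\triangle F_n|/|F_n|\to0$ for every nonempty finite $K\subset G$. Write $\intr_KF=\{f\in F: Kf\subset F\}$. Then $|\intr_KF_n|/|F_n|\to1$ for every finite $K$, and $|F_n|\to\infty$ because $G$ is infinite.

Given $V\subset G$, we call an indexed family $(S_i)$ of subsets of $G$ \emph{$V$-separated} if the sets $VS_i$ are pairwise disjoint.

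\subsection{Shifts and subshifts}

Our notation follows \cite{bland}. For a finite alphabet $\A$, the group acts on $\A^G$ by $\sigma^g(x)(f)=x(fg)$, and a \emph{subshift} is a closed invariant set $X\subset\A^G$. For finite $S\subset G$, the restriction of $x$ to $S$ is written $x(S)$, and $\P(S,X)=\{x(S):x\in X\}$ is the set of \emph{allowed patterns} of shape $S$. We permit $S=\varnothing$. A pattern $p\in\A^S$ \emph{appears} in $x$ at $g$ if $\sigma^g(x)(S)=p$.

A \emph{homomorphism} is a continuous shift-commuting map between subshifts, or equivalently a sliding block code. It is an \emph{embedding} if it is injective, and a \emph{factor map} if it is surjective. A subshift is \emph{strongly aperiodic} if the action on it is free, and has \emph{no global period} if the action on it is faithful.

\begin{definition}[Strongly irreducible SFTs]
A finite set $K=K^{-1}$ containing $e$ is a \emph{window} for a subshift $Y\subset\A^G$ if the following hold.
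\begin{enumerate}[(W1)]
\item If $y\in\A^G$ and $y(Kg)\in\P(Kg,Y)$ for all $g\in G$, then $y\in Y$.
\item If $S$ and $S'$ are finite and $KS\cap S'=\varnothing$, then any $p\in\P(S,Y)$ and $p'\in\P(S',Y)$ extend to a common point of $Y$.
\end{enumerate}
We call $Y$ a \emph{strongly irreducible SFT} if it has a window.
\end{definition}

Here (W1) is the finite type condition and (W2) is strong irreducibility. Both persist when $K$ is enlarged, so one set can serve for both.

Given a window $K$, use (W2) to fix, for each finite $S$, each $p\in\P(S,Y)$ and each $w\in\P(K^3S,Y)$, a pattern $p*w\in\P(K^3S,Y)$ which equals $p$ on $S$ and equals $w$ on $K^3S\setminus KS$.

\begin{lemma}\label{lem:paste}
Let $z\in Y$. Suppose that $p_i\in\P(S_i,Y)$ and $c_i\in G$, and that the family $(S_ic_i)$ is $K^2$-separated. Put $w_i=\sigma^{c_i}(z)(K^3S_i)$ and define $y\in\A^G$ by
\[
y(gc_i)=(p_i*w_i)(g)\ \text{ for } g\in KS_i,\qquad y=z\ \text{ outside }\bigcup_iKS_ic_i.
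\]
Then $y\in Y$, and $p_i$ appears in $y$ at $c_i$ for every $i$.
\end{lemma}

\begin{proof}
We check (W1). If $Kg$ meets no set $KS_ic_i$, then $y(Kg)=z(Kg)$. If it meets $KS_ic_i$, then $g\in K^2S_ic_i$. Hence $i$ is unique, $Kg\subset K^3S_ic_i$, and $y$ agrees on $Kg$ with the translate by $c_i$ of the allowed pattern $p_i*w_i$. The last assertion is immediate.
\end{proof}

We say that $y$ is obtained by \emph{pasting} each $p_i$ into $z$ at $c_i$.

\begin{definition}[Entropy]
For a nonempty subshift $X\subset\A^G$ and a nonempty finite set $R$, let $h(R,X)=|R|^{-1}\log|\P(R,X)|$. The \emph{entropy} of $X$ is $h(X)=\lim_nh(F_n,X)$.
\end{definition}

Entropy does not increase under factor maps. We regard the subshifts $X$ and $Y$ of Theorem~\ref{thm:main} as having one alphabet $\A$, with $|\A|\ge2$, and we take $\log$ to base $|\A|$. Their entropies then lie in $[0,1]$.

We use Shearer's inequality \cite{cgfs} in its counting form. Let $S$ be finite, let $\mathcal W\subset\A^S$, and suppose that each element of $S$ lies in exactly $k$ of the sets $S_1,\dots,S_n\subset S$. Then
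\[
|\mathcal W|^k\le\prod_{j=1}^n|\{w(S_j):w\in\mathcal W\}|.
\]
The following consequence is well known; compare \cite[Proposition~3.3]{dfr}. It requires no invariance of $S$.

\begin{lemma}\label{lem:count}
If $X$ is a nonempty subshift and $R,S\subset G$ are finite with $R\neq\varnothing$, then
\[
h(X)\,|S|\le\log|\P(S,X)|\le h(R,X)\,|R^{-1}S|.
\]
\end{lemma}

\begin{proof}
We may assume $S\ne\varnothing$. The sets $S\cap Rg$ with $g\in R^{-1}S$ cover each element of $S$ exactly $|R|$ times. So $|\P(S,X)|^{|R|}\le|\P(R,X)|^{|R^{-1}S|}$, which is the upper bound. For the lower bound, apply the upper bound with $(S,F_n)$ in place of $(R,S)$, divide by $|F_n|$, and let $n\to\infty$.
\end{proof}

\subsection{Coverings}

In this section we derive from each point of $X$ a sparse family of translates of one set which covers most of $G$. We measure sizes with invariant measures, by which we always mean invariant Borel probability measures.

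\begin{definition}[Local sets and density]
A \emph{local set} over a subshift $X$ is an assignment $x\mapsto A_x=\{g\in G:\sigma^g(x)\in[A]\}$, where $[A]\subset X$ is clopen. We usually omit the subscript. The \emph{density} of $A$ with respect to an invariant measure $\mu$ on $X$ is $d(A)=\mu([A])$.
\end{definition}

Local sets are closed under Boolean operations and left translations, and $d$ is finitely additive with $d(G)=1$ and $d(gA)=d(A)$. For finite $E\subset G$ we have
\begin{equation}\label{eq:density}
d(EA)\le|E|\,d(A)\qquad\text{and}\qquad\int|E\cap A_x|\,d\mu(x)=|E|\,d(A).
\end{equation}
Suppose that $C_1,\dots,C_n$ are local, $S_1,\dots,S_n$ are finite, and the translates $S_ic$ (for $i\le n$ and $c\in C_i$) are always pairwise disjoint. Then so are the sets $sC_i$ (for $i\le n$ and $s\in S_i$), whence
\begin{equation}\label{eq:packing}
\sum_i|S_i|\,d(C_i)=d\Big(\bigcup_iS_iC_i\Big)\le1.
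\end{equation}

\begin{lemma}\label{lem:cover}
Let $X$ be a strongly aperiodic subshift, let $F,L\subset G$ be finite and nonempty, and let $\varepsilon>0$. There is a homomorphism $\tau:X\to\{0,1,\dots,|F|^2\}^G$ such that, writing $t=\tau(x)$ and $C=\{g:t(g)\ne0\}$, we have the following.
\begin{enumerate}[(C1)]
\item The sets $Lc$ with $c\in C$ are pairwise disjoint.
\item If $c,c'\in C$ are distinct and $t(c)=t(c')$, then $Fc\cap Fc'=\varnothing$.
\item For every invariant measure on $X$,
\[
d(C)\le\frac1{\varepsilon|F|}\qquad\text{and}\qquad d(G\setminus FC)\le\varepsilon+|L|^2d(C).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=F^{-1}F\cup L^{-1}L$. By freeness and compactness, $X$ has a clopen partition $X_1,\dots,X_n$ with $\sigma^g(X_i)\cap X_i=\varnothing$ for all $i$ and all $g\in D\setminus\{e\}$.

Given $x$, we select \emph{centers} in $n$ stages. At stage $i$ we examine all $g$ with $\sigma^g(x)\in X_i$. These elements have pairwise disjoint sets $Fg$, and pairwise disjoint sets $Lg$. Let $C'$ be the set of centers from earlier stages. We make $g$ a center if
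\begin{equation}\label{eq:accept}
Lg\cap LC'=\varnothing\qquad\text{and}\qquad|Fg\setminus FC'|\ge\varepsilon|F|.
\end{equation}
In that case, let $t(g)$ be the least positive integer which is not a value of $t$ on $C'\cap F^{-1}Fg$. This set has fewer than $|F|^2$ elements, so $t(g)\le|F|^2$. If \eqref{eq:accept} fails, let $t(g)=0$. Each stage is a sliding block code, so $\tau(x)=t$ defines a homomorphism, and (C1) and (C2) hold by construction.

The newly covered sets $Fc\setminus FC'$, one for each center $c$, are pairwise disjoint and have at least $\varepsilon|F|$ elements each. Sort the centers into local sets according to the shape $(Fc\setminus FC')c^{-1}\subset F$. Then \eqref{eq:packing} gives $\varepsilon|F|\,d(C)\le1$.

If $e\notin L^{-1}LC$, then $e$ was rejected although it met the first condition in \eqref{eq:accept}, and so $|F\setminus FC|<\varepsilon|F|$. Therefore, by \eqref{eq:density},
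\[
d(G\setminus FC)=\frac1{|F|}\int|F\setminus FC|\,d\mu\le\varepsilon+d(L^{-1}LC)\le\varepsilon+|L|^2d(C).\qedhere
\]
\end{proof}

\subsection{Comparison property}

We work directly from the definition of Downarowicz and Zhang \cite{downarowicz-zhang}.

\begin{definition}[Comparison]
The group $G$ has the \emph{comparison property} if the following holds for every action of $G$ on a zero-dimensional compact metric space. Whenever clopen sets $W$ and $W'$ satisfy $\nu(W)<\nu(W')$ for all invariant measures $\nu$, there are a clopen partition $W_1,\dots,W_n$ of $W$ and elements $g_1,\dots,g_n\in G$ such that the sets $g_iW_i$ are pairwise disjoint subsets of $W'$.
\end{definition}

\begin{lemma}\label{lem:compare}
Suppose that $G$ has the comparison property. Let $\tau:X\to T$ be a factor map between subshifts, and let $A$ and $B$ be local sets over $T$, hence also over $X$. Suppose that $d(A)<d(B)$ for every invariant measure on $X$. Then there is a continuous map $\gamma$ from $[A]\subset T$ to $G$ such that, for every $t\in T$, the formula $\iota_t(g)=\gamma(\sigma^g(t))\,g$ defines an injection $\iota_t:A_t\to B_t$.
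\end{lemma}

\begin{proof}
Every invariant measure on $T$ is the image of one on $X$: average any lift over $F_n$ and take a weak$^*$ limit point. So the definition applies to the subsets $W=[A]$ and $W'=[B]$ of $T$. Put $\gamma=g_i$ on $W_i$, so that $\iota_t(A_t)\subset B_t$. The point $\sigma^{\iota_t(g)}(t)$ lies in exactly one of the sets $\sigma^{g_i}(W_i)$, and for this $i$ we have $g=g_i^{-1}\iota_t(g)$. Hence $\iota_t$ is injective.
\end{proof}

\section{Theorems}

Throughout this section, $Y$ is a strongly irreducible SFT with no global period, and $K$ is a window for $Y$. Since the action is faithful, at least two symbols occur in $Y$.

\subsection{Thin sets}

Pasting a pattern on a set $S$ can change the pattern seen on $Kg$ only when $g\in K^2S$. This suggests the following definition.

\begin{definition}
Let $Q\subset G$ be finite with $e\in Q$. A set $S\subset G$ is \emph{$Q$-thin} if $K^2S$ contains no translate $Qg$.
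\end{definition}

Subsets and right translates of $Q$-thin sets are $Q$-thin. When $Q$ is large, every finite set can be made $Q$-thin by removing a small proportion of it. The proof is the standard argument for small dominating sets \cite[\S1.2]{alon-spencer}.

\begin{lemma}\label{lem:thin}
Let $\eta>0$. If $|Q|$ is large enough in terms of $\eta$ and $|K|$, then every finite set $E\subset G$ has a $Q$-thin subset $E'$ with $|E\setminus E'|\le\eta|E|$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ with $2\theta|K|^4\le\eta$, and suppose that $(1-\theta)^{|Q|}\le\theta$. Select each element of $K^2E$ independently with probability $\theta$. Then add one element from each translate $Qg\subset K^2E$ that was missed. There are at most $|K^2E|$ translates to consider, so the resulting set has expected size at most $2\theta|K^2E|$. Fix an outcome $\Gamma$ of at most this size, and let $E'=E\setminus K^2\Gamma$. Then $|E\setminus E'|\le2\theta|K|^4|E|\le\eta|E|$. Moreover, $K^2E'$ lies in $K^2E\setminus\Gamma$, which contains no translate $Qg$.
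\end{proof}

\subsection{Marker patterns}

A marker has three kinds of parts. A core reveals its position up to a bounded error, pairs of unequal symbols remove the error, and single sites store a label.

\begin{theorem}\label{thm:markers}
Let $Z\subset Y$ be a subshift with $\P(K,Z)\ne\P(K,Y)$. Let $Q$ be a finite set such that $e\in Q$, $|Q|>2|K|^2$, and the sets $K^2q$ with $q\in Q$ are pairwise disjoint. Put $V=Q^{-1}K^2$. There is a constant $k$ such that for every $\ell\ge0$ there are a set $M$ with $|M|=k+\ell$ and distinct \emph{markers} $m_1,\dots,m_{2^\ell}\in\P(M,Y)$ with the following property.

Let $y\in Y$ and $C\subset G$, and let $(S_c)_{c\in C}$ be $Q$-thin sets. Suppose that
\begin{enumerate}[(M1)]
\item the sets $Mc$ and $S_c$, for $c\in C$, together form a $V$-separated family,
\item $y$ agrees with a point of $Z$ outside $\bigcup_{c\in C}K(Mc\cup S_c)$, and
\item a marker appears in $y$ at every $c\in C$.
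\end{enumerate}
Then no marker appears in $y$ at any $g\notin C$.
\end{theorem}

\begin{proof}
For $s\ne e$, let $H_s$ be the set of $r\in G$ such that some point of $Y$ takes different values at $r$ and $rs$. We claim that $H_s$ is infinite. It is nonempty because $s$ is not a global period. By shift invariance, $r\in H_s$ if and only if some point of $Y$ takes different values at $e$ and $rsr^{-1}$. So $H_s$ contains a coset of the centralizer of $s$, which proves the claim if the centralizer is infinite. If it is finite, then $rsr^{-1}\notin K$ for all but finitely many $r$, and these $r$ lie in $H_s$ by (W2).

Fix $a\in\P(K,Y)\setminus\P(K,Z)$. We let $M$ be the union of the following \emph{parts}, filled as indicated.
\begin{itemize}
\item The \emph{core} $KQ$, filled so that $a$ appears at every $q\in Q$.
\item For each $s\in K^3Q\setminus\{e\}$, a \emph{pair} $\{r_s,r_ss\}$ with $r_s\in H_s$, filled with a fixed allowed pattern whose two symbols differ.
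\item A further $\ell$ \emph{singletons}, each filled with either of two fixed symbols that occur in $Y$.
\end{itemize}
We position the pairs and singletons one at a time so that the parts are $V$-separated. This is possible because at each step only finitely many of infinitely many positions are excluded. Since $K\subset V$, repeated use of (W2) shows that all $2^\ell$ fillings are allowed in $Y$. These are the markers. They agree on the core and the pairs, whose total size $k$ does not depend on $\ell$.

Now assume (M1)--(M3), and suppose that a marker appears in $y$ at $g$. By a \emph{piece} we mean a set $S_c$ or the translate by some $c\in C$ of a part of $M$. The pieces are $V$-separated. For each $q\in Q$, the pattern $a$ appears in $y$ at $qg$. By (M2), the set $Kqg$ must therefore meet $KE$ for some piece $E$. Then $qg\in K^2E$, and so $g\in VE$. It follows that $E$ is the same for every $q$, and thus
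\[
Qg\subset K^2E.
\]
So $E$ is not $Q$-thin. The sets $S_c$ are $Q$-thin, and so are all sets of at most two elements, since $|Q|>2|K|^2$. Hence $E=KQc$ for some $c\in C$, and $g=sc$ for some $s\in K^3Q$. If $s\ne e$, then the markers at $g$ and at $c$ give
\[
m_1(r_s)=y(r_sg)=y(r_ssc)=m_1(r_ss),
\]
contrary to the filling of the pair. Therefore $g=c$.
\end{proof}

\subsection{Main result}

The embedding will compress $x$, tile by tile, into symbols placed on a set $A$. It will then move these symbols into a set $B$ and write the contents of $B$, tile by tile, as patterns of $Y$. The tiles, the two sets and the movement all depend only on the labeled covering $t=\tau(x)$, which the markers record.

\begin{theorem}[Bland]\label{thm:main}
Suppose that the countably infinite amenable group $G$ has the comparison property. Let $X$ and $Y$ be subshifts over $G$, where $X$ is nonempty and strongly aperiodic, and $Y$ is a strongly irreducible SFT with no global period. If $h(X)<h(Y)$ and there is a homomorphism $\phi:X\to Y$, then there is an embedding $\psi:X\to Y$.
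\end{theorem}

\begin{proof}
\emph{Parameters.} Let $\beta=h(Y)\le1$. Choose a nonempty finite set $R$ with $\alpha=h(R,X)<\beta$, and put $\varepsilon=(\beta-\alpha)/13$. The subshift $Z=\phi(X)$ is not all of $Y$, because $h(Z)\le h(X)<h(Y)$. So we may take the window $K$ large enough that $R\subset K$ and $\P(K,Z)\ne\P(K,Y)$.

As $G$ is infinite, there is a set $Q$ which satisfies the hypotheses of Theorem~\ref{thm:markers} and is large enough for Lemma~\ref{lem:thin} with $\eta=\varepsilon^2$. Let $V\supset K^2$ and $k$ be as in Theorem~\ref{thm:markers}. Let $F=F_n$ and $\ell=\lceil2\log_2|F|\rceil$, where $n$ is so large that
\[
|F\setminus\intr_{V^{-1}V}F|\le\varepsilon^2|F|\qquad\text{and}\qquad|V|^2(k+\ell)^2\le\varepsilon^2|F|.
\]
Take the set $M$ and the $2^\ell\ge|F|^2$ markers $m_j$ for this $\ell$, and put $L=VM$. Apply Lemma~\ref{lem:thin} to $\intr_{V^{-1}V}F$ to obtain a $Q$-thin set $F'\subset F$. Then
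\begin{equation}\label{eq:parameters}
V^{-1}VF'\subset F,\qquad|F\setminus F'|\le2\varepsilon^2|F|,\qquad|V^{-1}L|\le|L|^2\le\varepsilon^2|F|.
\end{equation}
Let $\tau$ be given by Lemma~\ref{lem:cover} for $F$, $L$ and $\varepsilon$, and let $T=\tau(X)$.

\smallskip
\emph{Tiles.} For $t\in T$, with set of centers $C$, define the \emph{tile} at $c\in C$ by
\[
S_c=F'c\setminus\Big(V^{-1}LC\ \cup\bigcup_{c'\in C,\ t(c')<t(c)}Fc'\Big).
\]
Each tile is $Q$-thin, as it lies in a translate of $F'$. We check (M1). The sets $VMc=Lc$ are pairwise disjoint by (C1), and each $VS_c$ misses $LC$ by definition. Now let $c\ne c'$ be centers with $t(c')\le t(c)$. Then $S_c$ misses $Fc'$, by definition if $t(c')<t(c)$ and by (C2) otherwise. Since $V^{-1}VS_{c'}\subset Fc'$, we get $VS_c\cap VS_{c'}=\varnothing$. So (M1) holds.

Let $U=G\setminus\bigcup_cS_c$, and for each $S\subset F$ let $C_S=\{c\in C:S_c=Sc\}$. These are local sets over $T$, and the sets $C_S$ partition $C$. If $g\in FC$, choose a center $c$ with $g\in Fc$ and $t(c)$ least. Then $g\in S_c$ unless $g\in(F\setminus F')c$ or $g\in V^{-1}LC$. Thus
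\[
U\subset(G\setminus FC)\cup(F\setminus F')C\cup V^{-1}LC.
\]
Fix any invariant measure on $X$. By (C3), \eqref{eq:density} and \eqref{eq:parameters}, we have $|L|^2d(C)\le\varepsilon$, and the three sets on the right have densities at most $2\varepsilon$, $2\varepsilon$ and $\varepsilon$. In particular $d(C)\le\varepsilon$ and $d(U)\le5\varepsilon$. The sets $KS_c$ are pairwise disjoint, so \eqref{eq:packing} gives
\begin{equation}\label{eq:averages}
\sum_{S\subset F}|S|\,d(C_S)=1-d(U)\ge1-5\varepsilon\qquad\text{and}\qquad\sum_{S\subset F}|KS|\,d(C_S)\le1.
\end{equation}

\smallskip
\emph{Counting.} For each $S\subset F$, choose subsets $A(S),B(S)\subset S$ with
\[
|A(S)|=\big\lceil\log|\P(S,X)|\big\rceil\qquad\text{and}\qquad|B(S)|=\big\lfloor\log|\P(S,Y)|\big\rfloor.
\]
Both numbers lie in $[0,|S|]$, because logarithms are to base $|\A|$. Fix injections
\[
\Phi_S:\P(S,X)\to\A^{A(S)}\qquad\text{and}\qquad\Psi_S:\A^{B(S)}\to\P(S,Y),
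\]
and define local sets over $T$ by
\[
A=U\cup\bigcup_{S\subset F}A(S)C_S\qquad\text{and}\qquad B=\bigcup_{S\subset F}B(S)C_S.
\]
As $R^{-1}\subset K$, Lemma~\ref{lem:count} gives $|A(S)|\le\alpha|KS|+1$ and $|B(S)|\ge\beta|S|-1$. Together with \eqref{eq:packing} and \eqref{eq:averages}, this yields
\begin{align*}
d(A)&\le d(U)+\alpha+d(C)\le\alpha+6\varepsilon,\\
d(B)&\ge\beta(1-5\varepsilon)-d(C)\ge\beta-6\varepsilon.
\end{align*}
Hence $d(A)<d(B)$ for every invariant measure on $X$. Let $\iota_t:A_t\to B_t$, for $t\in T$, be the injections of Lemma~\ref{lem:compare}.

\smallskip
\emph{Encoding.} Given $x\in X$, let $t=\tau(x)$. We build $\psi(x)$ in three steps.
\begin{enumerate}[(E1)]
\item Define $u:A_t\to\A$ as follows. On $U$, let $u=x$. For $c\in C_S$ and $s\in A(S)$, let $u(sc)=\Phi_S\big(\sigma^c(x)(S)\big)(s)$.
\item Define $v:B_t\to\A$ by $v\circ\iota_t=u$, using one fixed symbol outside the range of $\iota_t$. For $c\in C_S$, let $v_c\in\A^{B(S)}$ be given by $v_c(s)=v(sc)$.
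\item Obtain $\psi(x)$ by pasting into $\phi(x)$, for every $S\subset F$ and $c\in C_S$, both the marker $m_{t(c)}$ and the pattern $\Psi_S(v_c)$ at $c$.
\end{enumerate}
The pasted patterns occupy the sets $Mc$ and $S_c$, which are $K^2$-separated by (M1). So $\psi(x)\in Y$ by Lemma~\ref{lem:paste}. The maps $\tau$ and $\phi$ are homomorphisms, only finitely many shapes occur, and $\iota_t(g)g^{-1}$ is a continuous, finitely valued function of $\sigma^g(t)$. Each step is therefore a sliding block code, and $\psi$ is a homomorphism.

\smallskip
\emph{Decoding.} The point $y=\psi(x)$ satisfies (M1)--(M3). By Theorem~\ref{thm:markers}, the marker $m_j$ appears in $y$ at $g$ exactly when $t(g)=j$. So $y$ determines $t$, and with it the tiles, the sets $U$, $A_t$ and $B_t$, and the map $\iota_t$. Since each $\Psi_S$ is injective, the symbols of $y$ on the tiles determine $v$, and hence $u=v\circ\iota_t$. Since each $\Phi_S$ is injective, $u$ determines $x$ on every tile. On the remaining set $U$ we have $x=u$. Thus $\psi$ is injective.
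\end{proof}

\section{Discussion}\label{sect:discussion}

Is the comparison property a restriction? It enters the proof once, through Lemma~\ref{lem:compare}. It is applied to $T$ rather than to $X$, because the decoder must be able to compute $\iota_t$ before knowing $x$. By \cite[Theorem~A]{glasner-liu}, every action of a countably infinite amenable group on a nonempty compact zero-dimensional Hausdorff space has comparison. Granting that recent preprint, the hypothesis can be deleted from Theorem~\ref{thm:main}. This remark applies equally to the proof in \cite{bland}.

Must $G$ be infinite? The marker construction in \cite[\S3.2]{bland} uses this, as does ours, and the statement fails otherwise. Over $G=\mathbb Z/2\mathbb Z$, every subshift is a strongly irreducible SFT with window $G$. Let $X$ consist of two free orbits, and let $Y$ consist of one free orbit and three fixed points. Then $h(X)<h(Y)$, and $Y$ has no global period and contains a factor of $X$. However, $X$ does not embed into $Y$.

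What is the role of $\phi$? It supplies the background into which patterns are pasted, and the holes in the tiles expose enough of that background to rule out false markers. The existence of $\phi$ is plainly necessary for an embedding, and our method does not help to establish it. Sufficient conditions are given in \cite{bland-mcgoff}.

\end{document}
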